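\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Kbar}{\,\overline{\!K}}
\newcommand{\fbar}{\bar{f}}
\newcommand{\gbar}{\bar{g}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}

\title{A short proof of infinite wild ramification for postcritically bounded polynomials with potential good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial over a number field that is postcritically bounded and has potential good reduction at a place $v$ dividing its degree. Feiner proved that every infinite backward orbit of $f$ generates an extension that is infinitely wildly ramified above $v$. We give a short, self-contained proof, which uses only the factorization of polynomials and the additivity of $p$th powers modulo $p$.
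\end{abstract}

\section{Introduction}
\hspace{\parindent} Let $K$ be a number field, let $f\in K[z]$ have degree $d\geqslant2$, and let $a\in K$. Write $f^n$ for the $n$-fold composite of $f$ with itself, and put
\[
T_\infty(f,a)=\bigcup_{n\geqslant0}f^{-n}(a)\subseteq\Kbar,\qquad K_n=K(f^{-n}(a)),\qquad K_\infty=\bigcup_{n\geqslant0}K_n.
\]
The fields $K_n$ form an increasing tower of finite Galois extensions of $K$. Fix a prime $\pfrak$ of $K$ of residue characteristic $p$, and extend its valuation $v$ to $\Kbar$. The polynomial $f$ is \emph{postcritically bounded} at $v$ if each root of $f'$ has a $v$-adically bounded forward orbit. It has \emph{potential good reduction} at $v$ if $\mu\circ f\circ\mu^{-1}$ is monic with $v$-integral coefficients for some $\mu\in\Kbar[z]$ of degree $1$. We need these conditions only for the one chosen extension of $v$. All primes of $K_n$ over $\pfrak$ have the same ramification index $e(K_n/K)$, and $K_\infty/K$ is called \emph{infinitely wildly ramified} above $\pfrak$ if $v_p(e(K_n/K))\to\infty$, where $v_p$ is the $p$-adic valuation on $\Qbb$.

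The expectation that these towers are wildly ramified when $f$ is postcritically finite goes back to Aitken, Hajir, and Maire \cite{AHM}; see also \cite[Conjecture 6]{Bridy}. Feiner \cite[Theorem 1]{Feiner} confirmed it in the presence of potential good reduction at a place dividing $d$. We give a new proof of that theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, let $\pfrak$ be a prime of $K$ over $p$ with valuation $v$, and let $f\in K[z]$ have degree $d\geqslant2$ divisible by $p$. Assume that $f$ is postcritically bounded and has potential good reduction at $v$, and that $a\in K$ has infinite backward orbit $T_\infty(f,a)$. Then there is a constant $C$ such that
\begin{equation}\label{eq:bound}
v_p(e(K_n/K))\geqslant n\,v_p(d)-C\qquad\text{for all }n\geqslant0.
\end{equation}
In particular, $K_\infty/K$ is infinitely wildly ramified above $\pfrak$.
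\end{theorem}

A change of coordinate reduces this to the next statement. It applies to number fields and $p$-adic fields alike, and it contains the local result \cite[Theorem 2]{Feiner}.

\begin{theorem}\label{thm:local}
Let $(K,v)$ be a discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$, and fix an extension of $v$ to $\Kbar$. Let $f\in\Ocal_K[z]$ be monic and postcritically bounded, of degree $d\geqslant2$ divisible by $p$. If $a\in K$ and $T_\infty(f,a)$ is infinite, then \eqref{eq:bound} holds for some constant $C$.
\end{theorem}

The rate in \eqref{eq:bound} is not stated in \cite{Feiner}, although it is implicit in the arguments there. It cannot be improved: for $K=\Qbb$, $f(z)=z^d$, and $a=1$, the left side equals $nv_p(d)-1$ for $n\geqslant1$.

The proof in \cite{Feiner} finds two preimages of $a$ at distance slightly less than $1$, and follows their distance under further pullback. Finding the pair takes a discriminant formula and an analysis of how fast critical orbits can approach $a$. Following it takes a study of disks and directions in the Berkovich line, with a separate treatment of certain bad directions. We keep the idea of starting from such a pair. We also keep the description of the reduction of $f$ \cite[Lemma 8]{Feiner}, the count of preimages in a residue class \cite[Proposition 12]{Feiner}, and the treatment of nonintegral $a$, all of which are reproved below in a few lines. There are two changes. First, we obtain the pair directly by factoring two polynomials. Second, we never compute the distance between its preimages, and instead extract approximate $p$-power roots of its difference. Such roots exist in every residue class, so there are no bad directions, and postcritical base points need no special care. Using $p$th roots modulo a nonunit to divide a valuation by $p$ is a standard device in the theory of perfectoid fields \cite[Lemma 3.2]{Scholze}.

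The closest other work is that of Barcau and Pa\c{s}ol \cite{BP}, which follows the study of iterated Frobenius lifts by Cais and Davis \cite{CD}. For a monic integral polynomial over a $p$-adic field with reduction in $k[z^p]$, where $k$ is the residue field, they use estimates of differents to show that a single integral backward branch generates an extension that is either unramified or deeply ramified. Both alternatives occur. Their Lemma 2.2 also produces small positive valuations by pulling back, as our Lemma \ref{lem:pair} does. For finer information on ramification in special families, see \cite{Adams,AHPW,HJ}. None of the results cited in this introduction is used in our proofs.

\subsection{Outline}
\hspace{\parindent} In Section \ref{sec:reduction} we show that $f^n$ is a $p^{nv_p(d)}$th power modulo a uniformizer $\pi$ of $K$. In Section \ref{sec:wild} we find $x,y\in T_\infty(f,a)$ with $0<v(x-y)<v(\pi)$, when $a$ is integral. The first fact makes $x-y$ a high $p$-power modulo $\pi$ further up the tower, and the second makes this visible in the value group. This proves Theorem \ref{thm:local}, and Section \ref{sec:main} deduces Theorem \ref{thm:main}.

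\subsection{Notation}
\hspace{\parindent} The following conventions are in force in Sections \ref{sec:reduction} and \ref{sec:wild}.
\begin{enumerate}[label=(\arabic*)]
\item $K$, $v$, $f$, and $a$ are as in Theorem \ref{thm:local}. The valuation ring $\Ocal_K$ has uniformizer $\pi$ and residue field $k$, and $v(\pi)=1$.
\item $\Ocal=\{x\in\Kbar\mid v(x)\geqslant0\}$. A bar over an element of $\Ocal$ or $\Ocal[z]$ denotes reduction modulo the maximal ideal of $\Ocal$.
\item $T=T_\infty(f,a)$ and $e_n=e(K_n/K)$, so that $v(K_n^\times)=\frac{1}{e_n}\Zbb$.
\item $\ell=v_p(d)\geqslant1$ and $q=p^\ell$.
\end{enumerate}

\section{Iterates of Postcritically Bounded Polynomials Modulo $\pi$}\label{sec:reduction}
\hspace{\parindent} Since $f$ is monic with integral coefficients, the ultrametric inequality gives
\begin{equation}\label{eq:escape}
f(\Ocal)\subseteq\Ocal,\qquad\text{and}\qquad v(f(x))=d\,v(x)\quad\text{whenever }v(x)<0.
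\end{equation}

\begin{lemma}\label{lem:frobenius}
We have $f'\in d\,\Ocal[z]$, and for every $n\geqslant0$ there is a polynomial $g_n\in\Ocal_K[z]$ with
\[
f^n(z)\equiv g_n(z)^{q^n}\pmod{\pi\Ocal_K[z]}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:escape}, points outside $\Ocal$ have unbounded orbits. The critical points $\gamma_1,\dots,\gamma_{d-1}$ therefore lie in $\Ocal$, and $f'(z)=d\prod_i(z-\gamma_i)\in d\,\Ocal[z]$. Writing $f(z)=\sum_ic_iz^i$, we get $v(ic_i)\geqslant v(d)$ for all $i$. If $q\nmid i$, then $v(i)<v(d)$, and so $v(c_i)>0$. Thus $\fbar\in k[z^q]$, and by induction $\fbar^n\in k[z^{q^n}]$. As $k$ is perfect, every element of $k[z^{q^n}]$ is a $q^n$th power in $k[z]$. Take $g_n$ to be a lift of the $q^n$th root of $\fbar^n$.
\end{proof}

\section{Establishing Infinite Wild Ramification}\label{sec:wild}
\hspace{\parindent} We first need two points of $T$ that have the same reduction but are not congruent modulo $\pi$.

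\begin{lemma}\label{lem:pair}
If $v(a)\geqslant0$, then $T\subseteq\Ocal$ and there exist $x,y\in T$ with $0<v(x-y)<1$.
\end{lemma}
\begin{proof}
The inclusion follows from \eqref{eq:escape}. Since $T$ is infinite, it contains a point $\alpha\neq a$ with $f'(\alpha)\neq0$. Then $f(\alpha)\in T$, so the roots $\alpha,\beta_1,\dots,\beta_{d-1}$ of $f(z)-f(\alpha)$ all lie in $T$. The product
\[
\prod_{i=1}^{d-1}(\alpha-\beta_i)=f'(\alpha)
\]
is nonzero, and it has positive valuation by Lemma \ref{lem:frobenius}. Hence $0<v(\alpha-\beta)<\infty$ for some $\beta=\beta_i$.

Choose $m$ with $q^m>v(\alpha-\beta)$, choose $x\in f^{-m}(\alpha)$, and factor
\[
f^m(z)-\beta=\prod_{j=1}^{d^m}(z-y_j).
\]
The points $x$ and $y_j$ lie in $T$. Since $\bar\beta=\bar\alpha=\fbar^m(\xbar)$, Lemma \ref{lem:frobenius} shows that this polynomial reduces to $(\gbar_m(z)-\gbar_m(\xbar))^{q^m}$, which is divisible by $(z-\xbar)^{q^m}$. So at least $q^m$ of the nonnegative terms $v(x-y_j)$ are positive. Setting $z=x$ gives
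\[
\sum_{j=1}^{d^m}v(x-y_j)=v(\alpha-\beta)<q^m,
\]
so one of the positive terms is less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $v(a)<0$, then by \eqref{eq:escape} each point of $f^{-n}(a)$ has valuation $v(a)/d^n$. Hence $e_nv(a)/d^n\in\Zbb$, which gives \eqref{eq:bound} with $C=v_p(v(a))$.

Suppose now that $v(a)\geqslant0$. Take $x,y$ as in Lemma \ref{lem:pair}, put $t=v(x-y)$, and choose $N$ with $x,y\in\bigcup_{i\leqslant N}f^{-i}(a)$. For $n\geqslant0$, pick any $x_n\in f^{-n}(x)$ and $y_n\in f^{-n}(y)$, and set
\[
u_n=g_n(x_n)-g_n(y_n)\in K_{N+n}\cap\Ocal.
\]
The ring $\Ocal/\pi\Ocal$ has characteristic $p$, so Lemma \ref{lem:frobenius} gives
\[
x-y=f^n(x_n)-f^n(y_n)\equiv g_n(x_n)^{q^n}-g_n(y_n)^{q^n}\equiv u_n^{q^n}\pmod{\pi\Ocal}.
\]
Because $t<1=v(\pi)$, this congruence forces $v(u_n)=t/q^n$. Hence $e_{N+n}t/q^n\in\Zbb$. As $t$ is a nonzero rational number independent of $n$, we conclude that
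\[
v_p(e_{N+n})\geqslant n\ell-v_p(t)\qquad\text{for all }n\geqslant0.
\]
This is \eqref{eq:bound}, once $C$ is taken large enough to cover the first $N$ levels as well.
\end{proof}

\begin{remark}
Postcritical boundedness was used only to show that $\fbar\in k[z^q]$, which also implies that $f'$ reduces to $0$. The same proof therefore gives $v_p(e_n)\geqslant nr-C$ for any monic $f\in\Ocal_K[z]$ of degree at least $2$ with $\fbar\in k[z^{p^r}]$, $r\geqslant1$, and any $a\in K$ with infinite backward orbit.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:main}
\hspace{\parindent} It remains to check that conjugating $f$ changes the $p$-part of the ramification indices by a bounded amount.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\mu\in\Kbar[z]$ of degree $1$ such that $F=\mu\circ f\circ\mu^{-1}$ is monic with $v$-integral coefficients, and let $L/K$ be the finite extension generated by the coefficients of $\mu$. The map $\mu$ carries the critical orbits of $f$ to those of $F$, and it carries $f^{-n}(a)$ to $F^{-n}(\mu(a))$. So $F$ is postcritically bounded, $T_\infty(F,\mu(a))$ is infinite, and $L(F^{-n}(\mu(a)))=LK_n$. Theorem \ref{thm:local}, applied to $F$ and $\mu(a)$ over $(L,v)$, gives a constant $C'$ with
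\[
v_p(e(LK_n/L))\geqslant n\,v_p(d)-C'\qquad\text{for all }n\geqslant0,
\]
where all ramification indices are taken with respect to the chosen extension of $v$. Finally,
\[
e(LK_n/K_n)\,e(K_n/K)=e(LK_n/L)\,e(L/K)\qquad\text{and}\qquad e(LK_n/K_n)\leqslant[L:K],
\]
so \eqref{eq:bound} holds with $C=C'+\log_p[L:K]$. Since $v_p(d)\geqslant1$, it follows that $v_p(e(K_n/K))\to\infty$.
\end{proof}

\end{document}
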